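\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{exxa}[theo]{Example}
\renewcommand{\bar}{\overline}
\newcommand{\E}[1]{\mathbb{E}\{#1\}}
\newcommand{\Ex}[1]{\mathbb{E}_x\{#1\}}
\newcommand{\pk}[1]{\mathbb{P}(#1)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\proofof}[1]{\medskip\noindent\textsc{Proof of #1}\ }
\newcommand{\QED}{\hfill$\Box$}

\begin{document}
\title{Necessary and Sufficient Conditions for\\ Second-order Tail Asymptotics of Deflated Risks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:} Hashorva, Ling and Peng expanded the tail of a deflated risk $X=RS$ to second order in each of the three max-domains of attraction. We determine all deflators $S$ for which the second-order rate of the risk $R$ carries over to the tail approximation of $X$, and we compute the second-order term. No assumption on $S$ is needed in the Fr\'echet domain, or when the second-order parameter of $R$ is negative. In all other cases the exact condition is that $S$ be doubling at its upper endpoint. The doubling deflators are also exactly those which preserve the Gumbel domain. Finally, we characterize the factors $S$ for which the second-order Breiman lemma is an equivalence.

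{\bf JEL classification:} G22

{\bf MSC:} 60G70, 62G32, 26A12, 40E05
\end{quote}

\section{Introduction}
Consider a loss $R\ge0$ and an independent discount factor $S\in[0,1]$ with upper endpoint $1$, called a deflator. We write $F$, $G$ and $H$ for the distribution functions (df's) of $R$, $S$ and $X=RS$. The problem is to describe the tail $\bar H=1-H$ when $F\in D(Q_\gamma)$, the max-domain of attraction (MDA) of the extreme value df $Q_\gamma(x)=\exp(-(1+\gamma x)^{-1/\gamma})$.

At first order, the Fr\'echet case $\gamma>0$ goes back to Breiman (1965). Hashorva et al.\ (2010) treated the Gumbel case $\gamma=0$ and the Weibull case $\gamma<0$ for deflators whose tail is regularly varying at $1$. D\k{e}bicki et al.\ (2018) showed that an unbounded Gumbel risk with a regularly varying scaling function stays in the Gumbel MDA under every deflator. In the opposite direction, Jacobsen et al.\ (2009) proved that Breiman's Lemma with tail index $\alpha$ has a converse if and only if $\E{S^z}$ has no zero on the line $\Re z=\alpha$. For converse results under Beta scaling see Hashorva and Pakes (2010).

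The closest earlier work is Hashorva, Ling and Peng (2013), referred to below as HLP. It gives one second-order expansion for each MDA. In the Gumbel and Weibull cases both factors are assumed to be of second-order regular variation, $F$ is continuous and strictly increasing near its endpoint, and the tail index of $S$ is positive. In the Gumbel case the second-order parameter of $S$ must also be negative. For the Fr\'echet case with weights subject only to moment conditions, see Mao and Ng (2015).

We replace these sufficient conditions by necessary and sufficient ones. Theorem \ref{t1} contains the three expansions of HLP and assumes no regular variation of $S$. Theorem \ref{t2} shows that any deflator violating its condition moves some second-order Gumbel risk out of every MDA. Theorem \ref{t3} solves the second-order version of the inverse problem of Jacobsen et al.\ (2009).

The statements are collected in Section 2. Examples and two applications follow in Sections 3 and 4. Section 5 contains the proofs, and the Appendix recalls the local form of the second-order conditions.

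\section{Main results}
Quotients such as $(y^\tau-1)/\tau$ are extended to $\tau=0$ by continuity. Second-order auxiliary functions have constant sign and tend to $0$. For $\tau\le0$ and an eventually positive measurable $f$, we write $f\in 2RV_{-\alpha,\tau}$ with auxiliary function $\tilde A$ if
$$\lim_{t\to\infty}\frac{f(ty)/f(t)-y^{-\alpha}}{\tilde A(t)}=y^{-\alpha}\frac{y^\tau-1}{\tau},\qquad y>0.$$
We write $f\in 2ERV_{0,\tau}$ with auxiliary functions $a>0$ and $\tilde A$ if, for $y>0$,
\begin{equation}\label{erv}
\lim_{t\to\infty}\frac{(f(ty)-f(t))/a(t)-\log y}{\tilde A(t)}=\psi(y):=
\begin{cases}(y^\tau-1)/\tau,&\tau<0,\\ (\log^2y)/2,&\tau=0.\end{cases}
\end{equation}
Let $U=(1/\bar F)^\leftarrow$ and $U_X=(1/\bar H)^\leftarrow$. Limits in $x$ are taken as $x\uparrow x_F$, the upper endpoint of $F$. With $\alpha>0$ and $\tau\le0$, we consider the following three conditions on the risk.
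\begin{description}
\item[Fr\'echet case.] $\bar F\in 2RV_{-\alpha,\tau}$ with auxiliary function $A$.
\item[Gumbel case.] $U\in 2ERV_{0,\tau}$ with auxiliary functions $a$ and $\tilde A$. For $\tau<0$ we take $a$ constant, as we may (see the Appendix). Put $w=1/a(1/\bar F)$, $A=\tilde A(1/\bar F)$ and $\eta(x)=xw(x)$.
\item[Weibull case.] $x_F=1$ and $\bar F(1-1/t)\in 2RV_{-\alpha,\tau}$ with auxiliary function $\tilde A$. Put $A(x)=\tilde A(1/(1-x))$ and $\eta(x)=x/(1-x)$.
\end{description}
Let $T=1/S-1$, and define $Z_x\in[0,\infty]$ and $\Psi$ by
$$\begin{array}{c|ccc}
&\text{Fr\'echet}&\text{Gumbel}&\text{Weibull}\\ \hline
e^{-Z_x}&S^\alpha&e^{-\eta(x)T}&(1-\eta(x)T)_+^\alpha\\
\Psi(z)&(e^{\tau z/\alpha}-1)/\tau&\psi(e^z)&(e^{\tau z/\alpha}-1)/\tau
\end{array}$$
We denote by $\mathbb P_x$ the probability with density $e^{-Z_x}/\E{e^{-Z_x}}$ with respect to $\mathbb P$, and by $\mathbb E_x$ its expectation. The deflator is called \emph{doubling} if
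$$\limsup_{t\downarrow0}\ \bar G(1-2t)/\bar G(1-t)<\infty,$$
that is, if $g(t):=\bar G(1-1/t)$ is dominatedly varying.

\begin{theo}\label{t1}
Let $F$ be as in any of the three cases, let $S$ be any deflator, and define $\mathcal E$ by
$$\frac{\bar H(x)}{\bar F(x)}=\E{e^{-Z_x}}\,[1+\mathcal E(x)].$$
Then $\mathcal E(x)=O(A(x))$ if and only if
\begin{equation}\label{cond}
\text{$F$ is in the Fr\'echet case,}\quad\text{or }\tau<0,\quad\text{or $S$ is doubling.}
\end{equation}
If \eqref{cond} holds, then $\kappa(x)=\Ex{\Psi(Z_x)}$ stays bounded and
\begin{equation}\label{main}
\mathcal E(x)=(\kappa(x)+o(1))A(x).
\end{equation}
\end{theo}

Condition \eqref{cond} is thus necessary for each individual pair $(F,G)$. In the Fr\'echet case $\kappa=(\E{S^{\alpha-\tau}}/\E{S^\alpha}-1)/\tau$, and \eqref{main} is the expansion in Theorem 2.1 of HLP. In the other two cases a second-order condition on $S$ serves only to evaluate the expectations.

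\begin{korr}\label{c1}
Let $g\in 2RV_{-\alpha_2,\tau_2}$ with auxiliary function $B$, where $\alpha_2\ge0$ and $\tau_2\le0$.

a) In the Gumbel case, with $t=\eta(x)$,
$$\frac{\bar H(x)}{\bar F(x)g(t)}=\Gamma(\alpha_2+1)+\frac{\Gamma(\alpha_2-\tau_2+1)-\Gamma(\alpha_2+1)}{\tau_2}B(t)-\frac{\alpha_2\Gamma(\alpha_2+2)}{t}+K_\tau A(x)+\mathcal R(x),$$
where $K_0=\alpha_2\Gamma(\alpha_2+2)/2$ and $K_\tau=\Gamma(\alpha_2+1)((1-\tau)^{-\alpha_2}-1)/\tau$ for $\tau<0$.

b) In the Weibull case, with $t=1/(1-x)$ and $J(p,q)=\Gamma(p+1)\Gamma(q+1)/\Gamma(p+q+1)$,
\begin{align*}
\frac{\bar H(x)}{\bar F(x)g(t)}={}&J(\alpha,\alpha_2)+\frac{J(\alpha,\alpha_2-\tau_2)-J(\alpha,\alpha_2)}{\tau_2}B(t)+\frac{\alpha\alpha_2J(\alpha,\alpha_2)}{(\alpha+\alpha_2+1)t}\\
&+\frac{J(\alpha-\tau,\alpha_2)-J(\alpha,\alpha_2)}{\tau}A(x)+\mathcal R(x).
\end{align*}
In both cases $\mathcal R(x)=o(|B(t)|+1/t+|A(x)|)$.
\end{korr}

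These are the expansions of Theorems 2.3 and 2.6 of HLP, the latter in the form of their Remark 2.7. They now hold without continuity of $F$ and for all parameters, including $\alpha_2=0$ and $\tau_2=0$. We write the remainder additively because the three correction terms can cancel.

The next theorem shows that the need for doubling does not come from our choice of leading term.

\begin{theo}\label{t2}
For a deflator $S$ the following are equivalent:
\begin{itemize}
\item[a)] $S$ is doubling;
\item[b)] $H\in D(Q_0)$ for every risk with $F\in D(Q_0)$;
\item[c)] $H$ belongs to some MDA for every risk with $x_F=\infty$ and $U\in 2ERV_{0,0}$.
\end{itemize}
\end{theo}

In particular, the regular variation assumed by D\k{e}bicki et al.\ (2018) can be dropped exactly for the doubling deflators. For these we also obtain the excess distribution of $X$ to second order.

\begin{korr}\label{c2}
In the Gumbel case let $S$ be doubling. Let $m(x)$ and $v(x)$ be the mean and the variance of $Z_x$ under $\mathbb P_x$, and put
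$$w_X=w\,[1+m\,(1/\eta-A)],\qquad A_X=A+v/\eta^2.$$
Then $m$ and $v$ stay bounded and, locally uniformly in $z\in\R$,
\begin{equation}\label{exc}
\frac{\bar H(x+z/w_X(x))}{\bar H(x)}=e^{-z}\Big[1+\frac{z^2}2A_X(x)+o\big(|A(x)|+\eta(x)^{-2}\big)\Big].
\end{equation}
If $A_X$ eventually has constant sign and $|A|+\eta^{-2}=O(A_X)$, then $U_X\in 2ERV_{0,0}$ with auxiliary functions $1/w_X(U_X)$ and $A_X(U_X)$. This applies to every doubling $S$ when $\eta^2|A|\to\infty$. If $g$ is regularly varying with index $-\alpha_2$, then $m$ and $v$ tend to $\alpha_2$.
\end{korr}

We turn to the converse of the second-order Breiman lemma. Here $S$ may be unbounded.

\begin{theo}\label{t3}
Let $\alpha>0$, $\tau\le0$ and $\beta=\alpha-\tau$. Let $S\ge0$ satisfy $0<\E{S^{\beta+\delta}}<\infty$ for some $\delta>0$, and put $M(z)=\E{S^z}$. The equivalence
\begin{equation}\label{equiv}
\bar F\in 2RV_{-\alpha,\tau}\iff\bar H\in 2RV_{-\alpha,\tau}
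\end{equation}
holds for every risk $R\ge0$ independent of $S$ if and only if both of the following hold:
\begin{itemize}
\item[i)] $M(z)\ne0$ for $\alpha\le\Re z\le\beta$;
\item[ii)] $\xi\mapsto1/M(\beta+i\xi)$ is the Fourier transform of a finite signed measure on $\R$.
\end{itemize}
The auxiliary function of $\bar H$ is then asymptotic to $M(\beta)/M(\alpha)$ times that of $\bar F$.
\end{theo}

\begin{remark}
a) The implication from left to right in \eqref{equiv} always holds and is known. By the Riemann--Lebesgue lemma, ii) fails whenever $S$ has a density. Beta deflators therefore admit the first-order converse but not the second-order one.

b) For discrete $S$, condition ii) is equivalent to $\inf_\xi|M(\beta+i\xi)|>0$, see Wiener and Pitt (1938).

c) We do not treat the inverse problem in the Gumbel and Weibull cases.
\end{remark}

\section{Examples}
In the first two examples $\bar F(x)=e^{-x^2}$, so that $\tau=0$, $\eta(x)=2x^2$ and $A(x)=-1/(2x^2)$. Neither example is covered by HLP.

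\begin{exxa}[Gumbel case with Cantor deflator]
Let $G$ be the Cantor df. Then $\bar G(1-3t)=2\bar G(1-t)$ for $t\le1/3$, while $\bar G(1-2t)=\bar G(1-t)$ for $t=3^{-n}$. So $S$ is doubling and $g$ is not regularly varying. By Theorem \ref{t1},
$$\bar H(x)=e^{-x^2}\,\E{e^{-2x^2T}}\Big[1-\frac{\Ex{Z_x^2}+o(1)}{4x^2}\Big].$$
Since $\eta^2|A|\to\infty$, we have $U_X\in 2ERV_{0,0}$ and $A_X\sim A$.
\end{exxa}

\begin{exxa}[Gumbel case with $\tau_2=0$]
Let $1-S$ be the product of two independent uniform variables on $(0,1)$. Then $g(t)=(1+\log t)/t$ and $B(t)=1/\log t$. Corollary \ref{c1} gives
$$\bar H(x)=\frac{e^{-x^2}}{2x^2}\big[\log(2x^2)+1-\Gamma'(2)+o(1)\big].$$
\end{exxa}

\begin{exxa}[Gumbel case with Gamma risk]
Let $R$ be standard Gamma with shape $p+q\ne1$, and let $S$ be Beta$(p,q)$ with $p\ne1$. Here $A(x)\sim(1-p-q)/x^2$, $\eta(x)\sim x$ and $v(x)\to q$. Hence $A_X(x)\sim(1-p)/x^2$, as it must be, because $X$ is Gamma with shape $p$. Corollary 2.4 of HLP has $-\alpha_2^2/\eta^2$ in place of $v/\eta^2$. This example confirms that the term should read $+\alpha_2/\eta^2$.
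\end{exxa}

\begin{exxa}[Fr\'echet case with two-point deflator]
Let $\pk{S=1}=p=1-\pk{S=c}$ with $p,c\in(0,1)$. The zeros of $M(z)=p+(1-p)c^z$ lie on the line $\Re z=\sigma$, where $c^\sigma=p/(1-p)$. A geometric series gives ii) when $\beta\ne\sigma$. So \eqref{equiv} holds for all risks if and only if $\sigma\notin[\alpha,\alpha-\tau]$. The first-order converse only needs $\sigma\ne\alpha$.
\end{exxa}

\section{Applications}
\subsection{Extrapolation of Value-at-Risk}
Write $\mathrm{VaR}_p(X)=U_X(1/(1-p))$. Suppose that $F$ is in the Gumbel case with $\eta^2|A|\to\infty$. This includes the absolute normal law and the Weibull laws with shape different from $1$. For every doubling deflator and every $y>0$, Corollary \ref{c2} gives, with $x=\mathrm{VaR}_p(X)$,
$$\mathrm{VaR}_{1-(1-p)/y}(X)=x+\frac1{w_X(x)}\Big[\log y+\frac{\log^2y}{2}A(x)+o(A(x))\Big],\qquad p\uparrow1.$$
Thus the function $A$ of the undeflated risk governs the error of exponential extrapolation for $X$.

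\subsection{Aggregation of random contractions}
Let $R$, $S$ and $(I_1,I_2)\in\{-1,1\}^2$ be independent, with $\pk{I_1=I_2=1}>0$. Let $\lambda\in(0,1)$ lie in the support of $S$. Hashorva et al.\ (2010) and HLP study $RS(\lambda)$, where
$$S(\lambda)=I_1\lambda S+I_2\sqrt{1-\lambda^2}\sqrt{1-S^2}.$$
HLP assume a two-term expansion of $\pi(t)=\pk{|S-\lambda|\le t}$ at $0$. On $\{I_1=I_2=1\}$ the quantity $1-S(\lambda)$ lies between two positive multiples of $(S-\lambda)^2$, and off this event it is bounded away from $0$. Hence the deflator $S(\lambda)_+$ is doubling if and only if $\pi(2t)=O(\pi(t))$ as $t\downarrow0$. This condition alone yields \eqref{main} for the aggregated risk, and also \eqref{exc} in the Gumbel case.

\section{Proofs}
The letter $C$ denotes constants that may change from line to line. In the Fr\'echet, Gumbel and Weibull cases put, respectively,
$$\zeta(x,y)=\alpha\log\frac yx,\qquad\zeta(x,y)=w(x)(y-x),\qquad\zeta(x,y)=\alpha\log\frac{1-x}{(1-y)_+},$$
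so that $Z_x=\zeta(x,x/S)$. Define $f_x(z)=\bar F(y)/\bar F(x)$ for $z=\zeta(x,y)<\infty$, and $f_x(\infty)=0$. Then
\begin{equation}\label{repr}
\bar H(x)/\bar F(x)=\E{f_x(Z_x)},\qquad\mathcal E(x)=\Ex{e^{Z_x}f_x(Z_x)-1}.
\end{equation}
Set $\alpha=1$ in the Gumbel case. Uniformly for $z=\zeta(x,y)$ in compact subsets of $\R$ we have (see the Appendix)
\begin{gather}
\log f_x(z)=-z+A(x)(\Psi(z)+o(1)),\qquad A(y)/A(x)=e^{\tau z/\alpha}+o(1),\label{loc1}\\
w(x)/w(y)=1+A(x)(z+o(1))\quad\text{in the Gumbel case with }\tau=0.\label{loc2}
\end{gather}
We first turn these local relations into bounds for all $z\ge0$.

\begin{lem}\label{lem}
a) $e^zf_x(z)=1+A(x)(\Psi(z)+o(1))$ locally uniformly, and uniformly on $[0,\infty)$ if $\tau<0$.

b) If $\tau=0$ and $p>0$, then $|f_x(z)-e^{-z}|\le C|A(x)|(1+z)^{-p}$ for all $z\ge0$ and all $x$ near $x_F$.

c) If $\tau=0$ and $K\ge1$, then $\inf_{K+1\le z<\infty}(e^zf_x(z)-1)/A(x)\ge\Psi(K)+o(1)$.
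\end{lem}

\proofof{Lemma \ref{lem}} For bounded $z$, a) and b) follow from \eqref{loc1}. Let $x$ be near $x_F$, $y<x_F$ and $z=\zeta(x,y)\ge1$. We join $x_0=x$ to $y$ by a chain. If $\zeta(x_k,y)>2$, define $x_{k+1}$ by $\zeta(x_k,x_{k+1})=1$. Otherwise put $x_{k+1}=y$ and stop. All steps $z_k=\zeta(x_k,x_{k+1})$ lie in $[1/2,2]$, and each lowers $\log\bar F$ by at least $1/3$. So the chain ends after finitely many steps, say $n$, and $f_x(z)\le e^{-n/3}$.

Put $c_k=w(x)/w(x_k)$ in the Gumbel case and $c_k=1$ otherwise. Then $z=\sum_{k<n}c_kz_k$, and by \eqref{loc1}
\begin{equation}\label{chain}
D:=z+\log f_x(z)=\sum_{k<n}\big[(c_k-1)z_k+A(x_k)(\Psi(z_k)+o(1))\big],
\end{equation}
with $o(1)$ uniform in $k$ and $y$. For $z\ge K+1$ we may also start the chain with a step $z_0=K$, and \eqref{chain} remains valid.

Let $\tau<0$. Then $c_k=1$ and $|A(x_k)|$ decreases geometrically. Taking $z_0=K$ gives
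$$D/A(x)=\Psi(K)+O(e^{\tau K/\alpha})+o(1),\qquad z\ge K+1,$$
where the implied constant does not depend on $K$. Also $\Psi(z)=\Psi(K)+O(e^{\tau K/\alpha})$ for such $z$. Since $K$ is arbitrary and $\Psi$ is bounded, a) follows.

Let $\tau=0$. By \eqref{loc2}, $c_k-1$ vanishes or has the sign of $A$. Hence every term of \eqref{chain} has the sign of $A$. Taking $z_0=K$ gives $D/A(x)\ge\Psi(K)+o(1)$. This proves c), because $u\mapsto(e^{Au}-1)/A$ is increasing for either sign of $A$.

For b), use the original chain and fix a small $\epsilon>0$. For $x$ near $x_F$ we have $c_k\le e^{\epsilon k}$, $|A(x_k)|\le e^{\epsilon k}|A(x)|$ and $|c_{k+1}-c_k|\le3c_k|A(x_k)|$. Consequently
$$|c_k-1|\le C|A(x)|e^{2\epsilon k},\qquad|D|\le C|A(x)|e^{2\epsilon n},\qquad1+z\le Ce^{\epsilon n}.$$
If $c_k\ge1/2$ for all $k<n$, then $z\ge n/4$ and
$$|f_x(z)-e^{-z}|\le|D|\max(f_x(z),e^{-z})\le C|A(x)|e^{-(1/4-2\epsilon)n}\le C|A(x)|(1+z)^{-(1/4-2\epsilon)/\epsilon}.$$
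Otherwise let $k$ be the first index with $c_k<1/2$. Then $A<0$, so $f_x(z)\le e^{-z}$. Moreover $z\ge k/4$, so $1/2\le C|A(x)|e^{8\epsilon z}$. Hence
$$|f_x(z)-e^{-z}|\le e^{-z}\le C|A(x)|e^{-(1-8\epsilon)z}.$$
Both bounds give b) when $\epsilon$ is small.

It remains to consider $y\ge x_F$ with $z<\infty$, which occurs only in the Gumbel case. The chain is then infinite and $\sum_kc_k\le z$. So some $c_k$ is below $1/2$, which forces $\tau=0$ and $A<0$. As $f_x(z)=0$, the last display still applies, and the ratio in c) equals $1/|A(x)|\to\infty$.\QED

\proofof{Theorem \ref{t1}} For $\tau<0$ the function $\Psi$ is bounded, and \eqref{main} follows from \eqref{repr} and Lemma \ref{lem} a). Let $\tau=0$. In the Gumbel and Weibull cases
\begin{equation}\label{ZT}
\pk{Z_x\le z}=\pk{T\le c(z)/\eta(x)},\qquad\text{where $c(z)=z$ and $c(z)=1-e^{-z/\alpha}$, respectively.}
\end{equation}
Doubling is equivalent to $\pk{T\le2t}\le C\pk{T\le t}$ for all $t>0$.

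Assume \eqref{cond}. Then for some $d>0$
$$\pk{Z_x\le z}\le C(1+z)^d\,\pk{Z_x\le1}\le C(1+z)^d\,\E{e^{-Z_x}},\qquad z\ge0.$$
This follows from \eqref{ZT} by iterating the doubling inequality. It is trivial in the Fr\'echet case, where $Z_x$ does not depend on $x$. Summing over dyadic intervals, we get for $K\ge1$
\begin{equation}\label{tail}
\E{(1+Z_x)^{-d-1};Z_x>K}\le CK^{-1}\E{e^{-Z_x}}.
\end{equation}
In particular $\kappa$ is bounded. By Lemma \ref{lem}, the difference $f_x(z)-e^{-z}-A(x)\Psi(z)e^{-z}$ is $o(A(x))e^{-z}$ on $[0,K]$, and its modulus is at most $C|A(x)|(1+z)^{-d-1}$ everywhere. Hence $\limsup|\mathcal E/A-\kappa|\le C/K$ for every $K$, which is \eqref{main}.

Conversely, let $\tau=0$ and $\mathcal E=O(A)$ in the Gumbel or Weibull case. Since $\Psi\ge0$, parts a) and c) of Lemma \ref{lem} give
$$\mathcal E(x)/A(x)\ge\Psi(K)\,\mathbb P_x(Z_x\ge K+1)+o(1).$$
As $\Psi$ is unbounded, there is $L>0$ with $\mathbb P_x(Z_x\le L)\ge1/2$ for all $x$ near $x_F$. Thus
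\begin{equation}\label{twoL}
e^{-2L}\pk{Z_x\le2L}\le\E{e^{-Z_x}}\le2\pk{Z_x\le L}.
\end{equation}
There are points $x_k\uparrow x_F$ with $\eta(x_k)\to\infty$ and $\eta(x_{k+1})/\eta(x_k)\to1$; in the Gumbel case take $x_{k+1}=x_k+1/w(x_k)$. Fix $1<\theta<c(2L)/c(L)$. For each small $t$ some $k$ then satisfies
$$c(L)/\eta(x_k)\le t<\theta t\le c(2L)/\eta(x_k).$$
By \eqref{ZT} and \eqref{twoL}, $\pk{T\le\theta t}\le2e^{2L}\pk{T\le t}$. So $S$ is doubling.\QED

\proofof{Corollary \ref{c1}} Regular variation implies doubling, so it suffices to expand the expectations in Theorem \ref{t1}. For large $t$ and $0<\theta\le t$,
\begin{equation}\label{gb}
|g(t/\theta)/g(t)-\theta^{\alpha_2}|\le C|B(t)|\,(\theta^{-1/2}+\theta^{\alpha_2-\tau_2+1}).
\end{equation}
For $t/\theta\ge t_0$ this follows from \eqref{drees}. For $t/\theta<t_0$ the left side is at most $C\theta^{\alpha_2+1/2}$, while $1/|B(t)|\le C\theta^{-\tau_2+1/2}$.

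We have $\pk{\eta T<z}=g(t/\theta)$ with $\theta=tz/(z+\eta)$. In the Gumbel case $\theta=z/(1+z/t)$, and in the Weibull case $\theta=z(1+(1-z)/(z+\eta))$. Hence, for fixed $z>0$,
$$\frac{\pk{\eta T<z}}{g(t)}=z^{\alpha_2}\Big[1+\frac{z^{-\tau_2}-1}{\tau_2}B(t)+\frac{\alpha_2(\iota-z)}t\Big]+o(|B(t)|+1/t),$$
with $\iota=0$ and $\iota=1$, respectively. To obtain $\E{e^{-Z_x}}/g(t)$, integrate against $e^{-z}\dd z$ on $(0,\infty)$ in the Gumbel case, and against $\alpha(1-z)^{\alpha-1}\dd z$ on $(0,1)$ in the Weibull case. Dominated convergence applies by \eqref{gb} and the bound $|\theta^{\alpha_2}-z^{\alpha_2}|\le Cz^{\alpha_2}(1+z)/t$. This gives the first three terms in a) and b).

The df's of the measures $\pk{\eta T\in\cdot}/g(t)$ converge to $z^{\alpha_2}$ and are bounded by a fixed polynomial. Therefore $\E{\Psi(Z_x)e^{-Z_x}}/g(t)$ tends, respectively, to
$$\int_{[0,\infty)}\psi(e^z)e^{-z}\dd z^{\alpha_2}\qquad\text{and}\qquad\int_{[0,1]}\frac{(1-z)^{\alpha-\tau}-(1-z)^\alpha}{\tau}\dd z^{\alpha_2},$$
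where $\dd z^0$ is the unit mass at $0$. These are the stated coefficients of $A(x)$.\QED

\proofof{Theorem \ref{t2}} Put $\Lambda(\lambda)=\E{e^{-\lambda T}}=\int_0^\infty e^{-z}\pk{T\le z/\lambda}\dd z$. We have
\begin{equation}\label{lap}
S\text{ is doubling}\iff\Lambda(\lambda/2)\le C\Lambda(\lambda)\text{ for large }\lambda,
\end{equation}
cf.\ de Haan and Stadtm\"uller (1985). Indeed, one direction is clear from the integral. For the other, $\Lambda(\lambda)\le\pk{T\le K/\lambda}+e^{-K/2}\Lambda(\lambda/2)$. For large $K$ this gives $e^{-2K}\pk{T\le2K/\lambda}\le\Lambda(\lambda)\le2\pk{T\le K/\lambda}$.

\emph{a) implies b).} Let $F\in D(Q_0)$ have scaling function $w$, and define $\eta$, $Z_x$, $f_x$ as in the Gumbel case. It is standard that $\eta\to\infty$, and that $f_x(z)\to e^{-z}$ and $w(x+z/w(x))\sim w(x)$ locally uniformly. The chain of Lemma \ref{lem} still satisfies $f_x(z)\le e^{-n/3}$ and $1+z\le Ce^{\epsilon n}$. So $f_x(z)\le C(1+z)^{-d-1}$, and \eqref{tail} yields $\bar H\sim\bar F\Lambda(\eta)$. By \eqref{lap}, $\Ex{e^{Z_x/2}}\le C$. Hence $\Lambda((1+\delta)\eta)/\Lambda(\eta)=\Ex{e^{-\delta Z_x}}\to1$ as $\delta\to0$, uniformly in $x$ near $x_F$. Since $\eta(x+z/w(x))\sim\eta(x)$, we get $\bar H(x+z/w(x))/\bar H(x)\to e^{-z}$.

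Clearly b) implies c). Now suppose that $S$ is not doubling. We construct a risk violating c).

\emph{Step 1: choice of scales.} The function $\ell=\log\Lambda$ is convex and non-increasing. Also $\ell'(\lambda)\to0$, because $0$ is in the support of $T$. We claim that
$$\omega(\lambda)=\ell(\lambda)+\ell(\lambda/2)-2\ell(3\lambda/4)$$
is unbounded as $\lambda\to\infty$. Suppose $\omega\le C$, and let $\sigma(\lambda)$ be the slope of the chord of $\ell$ over $[\lambda/2,3\lambda/4]$. By convexity $\sigma(4\lambda/3)$ is at most the slope over $[3\lambda/4,\lambda]$, which is at most $\sigma(\lambda)+4C/\lambda$. Iterating and using $\sigma\to0$ gives $\sigma(\lambda)\ge-16C/\lambda$, that is, $\ell(\lambda/2)-\ell(3\lambda/4)\le4C$. By \eqref{lap}, $S$ would be doubling. This proves the claim.

Choose $\lambda_n\to\infty$ with $\omega(\lambda_n)\ge n^4$, and put
$$y_n=2^n\lambda_n,\qquad x_n=2^n\big(\lambda_n+2\ell(\lambda_n/2)-2\ell(\lambda_n)\big).$$
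Then $x_n\ge y_n$ and $x_n\sim y_n$. We let $\lambda_n$ grow so fast that $x_n\ge16^n$ and $x_{n+1}\ge4x_n$. On $I_n=[x_n/2,x_{n+1}/2]$ we then have $|x-x_j|\ge16^{\max(j,n)}/4$ for all $j\ne n$.

\emph{Step 2: the risk.} For large $x$ let $\bar F(x)=e^{-V(x)}$, where
$$V(x)=\sum_{j\ge1}2^{-j-2}\big(x+x_j-r_j(x)\big),\qquad r_j(x)=\sqrt{(x-x_j)^2+j^24^j}.$$
Every term is increasing and strictly concave. Termwise differentiation gives, on $I_n$,
$$V'\ge\sum_{j>n}2^{-j-2}=2^{-n-2},\qquad0<-V''\le\sum_j\frac{2^{-j-2}}{r_j}\le\frac{C}{n4^n},\qquad|V'''|\le\frac{3|V''|}{\min_jr_j}\le\frac{3|V''|}{n2^n}.$$
So $V\uparrow\infty$. Moreover, both $A:=-V''/(V')^2>0$ and $A'/(AV')=V'''/(V''V')+2A$ tend to $0$. The inverse $Q$ of $V$ therefore satisfies $Q''/Q'=A(Q)\to0$ and $(\log A(Q))'\to0$. Hence $Q''(u+s)\sim Q''(u)$ locally uniformly in $s$. By Taylor's formula, $U(t)=Q(\log t)$ belongs to $2ERV_{0,0}$.

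\emph{Step 3: the tail of $X$ near $y_n$.} Put $V_*(x)=\sum_j2^{-j-1}\min(x,x_j)$ and $u=2^{-n}(x-x_n)$. On $I_n$ we have $V_*(x)-V_*(x_n)=\min(u,u/2)$ and
$$0\le V_*(x)-V(x)\le\sum_j\min\Big(j,\frac{j^22^j}{|x-x_j|}\Big)=\min(n,n^2/|u|)+o(1).$$
Consequently, uniformly in $x\ge x_n/2$,
\begin{equation}\label{mix}
e^{V_*(x_n)}\bar F(x)=(1+o(1))(e^{-u}+e^{-u/2})+O\big(e^{n^3}e^{-3u/4}\big)+O\big(e^{-\lambda_n/2}\big).
\end{equation}
No $O$-term is needed when $x\in I_n$ and $|u|>n^3$. The first $O$-term covers $|u|\le n^3$. The second covers $x\ge2x_n$, by monotonicity and because $2x_n\in I_n$.

Fix $z\ge0$ and substitute $x=(y_n+2^nz)/S$. Since $\ell'\to0$, for each $c>0$
$$\log\E{e^{-cu}}=-cz+2c\big(\ell(\lambda_n/2)-\ell(\lambda_n)\big)+\ell(c\lambda_n)+o(1).$$
Put $\gamma_n=2\ell(\lambda_n/2)-\ell(\lambda_n)$, so that $\gamma_n=o(\lambda_n)$. The right side equals $-cz+\gamma_n+o(1)$ for $c=1$ and for $c=1/2$. For $c=3/4$ it equals $-cz+\gamma_n-\omega(\lambda_n)/2+o(1)$. Thus both $O$-terms in \eqref{mix} have expectation $o(e^{\gamma_n})$, and
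$$\bar H(y_n+2^nz)/\bar H(y_n)\to\tfrac12(e^{-z}+e^{-z/2}),\qquad z\ge0.$$
If $H$ were in an MDA, its rescaled excess distributions would converge to a generalized Pareto law (de Haan and Ferreira (2006), Theorem 1.1.6). By convergence of types the limit above would be a generalized Pareto tail, which it is not.\QED

\proofof{Corollary \ref{c2}} By \eqref{lap}, $\Ex{e^{Z_x/2}}\le C$, so $m$ and $v$ are bounded. If $\tau<0$, then $w$ is constant and $A$ decays exponentially by \eqref{loc1}. All terms containing $A$ are then $o(\eta^{-2})$, so the following computation covers every $\tau\le0$.

Put $\varepsilon=|A(x)|+\eta(x)^{-2}$ and $y=x+z/w(x)$ with $z$ bounded. By \eqref{loc2}, $Z_y=(1+\delta)Z_x$, where
$$\delta=z(1/\eta-A)+o(\varepsilon),\qquad\delta^2=z^2/\eta^2+o(\varepsilon).$$
The exponential moment bound gives
$$\log\Ex{e^{-\delta Z_x}}=-m\delta+v\delta^2/2+O(\delta^3),\qquad\kappa(y)=\frac{\Ex{\Psi((1+\delta)Z_x)e^{-\delta Z_x}}}{\Ex{e^{-\delta Z_x}}}=\kappa(x)+o(1).$$
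Applying \eqref{main} at $x$ and at $y$, together with \eqref{loc1}, we obtain
$$\log\frac{\bar H(y)}{\bar H(x)}=-z\,[1+m(1/\eta-A)]+\frac{z^2}2\Big(A+\frac v{\eta^2}\Big)+o(\varepsilon).$$
Rescaling $z$ gives \eqref{exc}.

Now let $\varepsilon=O(A_X)$, and put $x=U_X(t)$ and $x'=U_X(ts)$ with $s>0$. By \eqref{exc}, $z=w_X(x)(x'-x)\to\log s$, and the jumps of $\log\bar H$ at $x$ and $x'$ are $o(\varepsilon)$. Hence $\log(\bar H(x')/\bar H(x))=-\log s+o(\varepsilon)$. Using \eqref{exc} again gives $z=\log s+A_X(x)(\frac12\log^2s+o(1))$, which is \eqref{erv} for $U_X$.

Finally, if $g$ is regularly varying with index $-\alpha_2$, then so is $\Lambda$. Thus $\Ex{e^{-\delta Z_x}}\to(1+\delta)^{-\alpha_2}$ for every $\delta>-1$, and $m,v\to\alpha_2$.\QED

\proofof{Theorem \ref{t3}} Let $\mu$ be the law of $\log S$ restricted to $\{S>0\}$. Put $f(u)=\bar F(e^u)$ and $h(u)=\bar H(e^u)$, so that $h=\mu*f$. For measures and functions write $\hat\nu(z)=\int e^{zt}\nu(\mathrm dt)$ and $\hat r(z)=\int e^{zu}r(u)\dd u$; thus $\hat\mu=M$. Put
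$$\Delta_sf(u)=e^{\alpha s}f(u+s)-f(u),\qquad c_s=\frac{e^{\tau s}-1}\tau,\qquad\|\nu\|_\epsilon=\int e^{\beta t+\epsilon|t|}\,|\nu|(\mathrm dt).$$
These norms are submultiplicative under convolution. The relation $\bar F\in 2RV_{-\alpha,\tau}$ says that $\Delta_sf/b\to c_s$ at $+\infty$ for all $s\in\R$, for some $b=o(f)$ of constant sign. In that case $|b(\log\cdot)|$ is regularly varying with index $-\beta$.

Let $b$ have this last property, and let $r$ be bounded and measurable with $r/b\to c$. For $0<\epsilon<\beta$, Potter's bounds give $|r(u-t)|\le C|b(u)|e^{\beta t+\epsilon|t|}$ when $u$ and $u-t$ exceed some $u_0$. The bound persists for $u-t\le u_0$, because $1/|b(u)|\le Ce^{(\beta+\epsilon)u}$. By dominated convergence,
\begin{equation}\label{abel}
(\nu*r)/b\to c\,\hat\nu(\beta)\qquad\text{whenever }\|\nu\|_\epsilon<\infty.
\end{equation}
Take $\nu=\mu$ and $r=\Delta_sf$, and recall that $h\sim M(\alpha)f$ by Breiman's Lemma. This gives the implication from left to right in \eqref{equiv}, and the relation between the auxiliary functions.

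\emph{Sufficiency.} Assume i) and ii). Suppose that $\Delta_sh/b\to c_s$ for all $s$, with $b=o(h)$ of constant sign.

First we show that $f\asymp h$ at $+\infty$. The inequality $h(u+t_0)\ge f(u)\mu([t_0,\infty))$, for a suitable $t_0$, gives $f\le Ch$. By Potter's bounds, $f(u-t)\le Ch(u)e^{(\alpha+\delta)t}$ for $t\ge0$ and large $u$. Splitting $\mu*f$ at a large $K$ gives $h(u)\le f(u-K)+h(u)/2$. Hence $h\le Cf$ eventually.

Next we invert $\mu$ in a weighted norm. Let $\mathbf 1$ be the unit mass at $0$. By ii) there is $\nu_0$ with $\|\nu_0\|_0<\infty$ and $\nu_0*\mu=\mathbf 1$. Its restriction $\nu_1$ to a large compact interval satisfies $\|\mathbf 1-\nu_1*\mu\|_0<1$. By dominated convergence, $\|\mathbf 1-\nu_1*\mu\|_\epsilon<1$ for some $0<\epsilon<\min(\alpha/2,\delta)$. A Neumann series gives $\nu$ with $\|\nu\|_\epsilon<\infty$ and $\nu*\mu=\mathbf 1$.

Fix $s$, and put $r=\Delta_sf$, $q=\Delta_sh=\mu*r$ and $r_0=\nu*q$. We claim that $r=r_0$. Associativity cannot be invoked here, because $|\nu|*|r|$ is not known to be finite.

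The integral $\hat r$ converges absolutely for $0<\Re z<\alpha$, where $\hat q=M\hat r$. The integral $\hat q$ converges absolutely for $0<\Re z<\beta$. By i), $\Phi=\hat q/M$ is therefore analytic in $0<\Re z<\beta$. It equals $\hat r$ on the line $\Re z=\sigma_1:=\alpha/2$ and $\hat r_0$ on the line $\Re z=\sigma_2:=\beta-\epsilon$. In particular it is bounded on both lines.

By Montel's theorem, $M(z+i\xi_n)$ converges locally uniformly in $0<\Re z<\beta+\delta$ along some sequence $\xi_n\to\infty$. The limit is not identically zero, since $|M|$ is bounded below on $\Re z=\beta$ by ii). So the limit has no zero on some segment $[\sigma_1,\sigma_2]+i\xi$. For large $n$, $\Phi$ is then uniformly bounded on the segments $[\sigma_1,\sigma_2]+i(\xi+\xi_n)$ and on their complex conjugates. By Cauchy's theorem, for $\theta>0$ and $u\in\R$,
$$\int_{\Re z=\sigma_1}\Phi(z)e^{\theta z^2/2-zu}\dd z=\int_{\Re z=\sigma_2}\Phi(z)e^{\theta z^2/2-zu}\dd z.$$
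By Fourier inversion, $r$ and $r_0$ have the same convolution with the $N(0,\theta)$ density. Since $|q(u)|\le Ce^{-\sigma_2u}$ on $\R$, the function $r_0$ obeys a bound of the same form and is right-continuous. Letting $\theta\downarrow0$ gives $r=r_0$ almost everywhere, and then everywhere by right-continuity.

Now \eqref{abel} yields $\Delta_sf/b\to c_s/M(\beta)$. As $b=o(f)$, we conclude that $\bar F\in 2RV_{-\alpha,\tau}$.

\emph{Necessity.} Assume \eqref{equiv} for all risks. Let $f_0(u)=e^{-\alpha u}+e^{-\beta u}$ if $\tau<0$, and $f_0(u)=ue^{-\alpha u}$ if $\tau=0$. Then $\Delta_sf_0=c_sb_0$, where $b_0$ is a non-zero multiple of $e^{-\beta u}$. Let $\chi$ be a smooth real function such that $\chi(u)=O(e^{-\beta u})$ as $u\to-\infty$ and, as $u\to+\infty$,
\begin{equation}\label{pert}
\chi\to0,\qquad|\chi'|\le|f_0'|/2\ \text{ eventually},\qquad\mu*\chi=o(e^{-\beta u}).
\end{equation}
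We claim that
\begin{equation}\label{small}
\Delta_s\chi=o(e^{-\beta u})\quad\text{for every }s\in\R.
\end{equation}
For large $u_0$, define a risk by $f=1$ on $(-\infty,u_0)$ and $f=f_0+\chi$ on $[u_0,\infty)$. Then $|f-f_0-\chi|\le Ce^{-(\beta+\delta)u}$ on $\R$, so $h=\mu*f_0+o(e^{-\beta u})$. Hence $\Delta_sh/b_0\to c_sM(\beta)$ and $\bar H\in 2RV_{-\alpha,\tau}$. By assumption $\Delta_sf/b\to c_s$ for some $b$, and \eqref{abel} forces $b\sim b_0$. This proves \eqref{small}.

Suppose that $M(z_0)=0$ with $\alpha\le\Re z_0\le\beta$. Then $z_0$ is not real. Following the first-order counterexample of Jacobsen et al.\ (2009), take $\chi(u)=\epsilon\,\Re e^{-z_0u}$. Since $\mu*\chi=0$, \eqref{pert} holds for small $\epsilon>0$. But
$$\Delta_s\chi(u)=\epsilon\,\Re\big[(e^{(\alpha-z_0)s}-1)e^{-z_0u}\big]$$
violates \eqref{small} for small $s\ne0$. So i) holds.

Suppose that ii) fails, and put $\mu_\beta(\mathrm dt)=e^{\beta t}\mu(\mathrm dt)$. Then no inequality $\|\varphi\|_\infty\le C\|\mu_\beta*\varphi\|_\infty$ holds for all real $\varphi\in C_c^\infty(\R)$. Otherwise $\mu_\beta*\varphi\mapsto\varphi(0)$ would be a bounded linear functional on a subspace of $C_0(\R)$. The Hahn--Banach and Riesz theorems would give a finite signed measure $\nu$ with $(\nu*\mu_\beta*\varphi)(0)=\varphi(0)$ for all $\varphi$. This means $\nu*\mu_\beta=\mathbf 1$, which is ii).

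So there are $\varphi_n\in C_c^\infty(\R)$ with $\|\varphi_n\|_\infty=1$ and $\|\mu_\beta*\varphi_n\|_\infty\le2^{-n}$. Put
$$p(u)=\sum_n\varphi_n(u-u_n),\qquad\chi(u)=e^{-\beta u}p(u).$$
Since $e^{\beta u}|f_0'(u)|\to\infty$, we can let $u_n\to\infty$ so fast that the supports are disjoint subsets of $(0,\infty)$ moving to infinity, and $|\chi'|\le|f_0'|/2$ on them. The function $\mu_\beta*p$ is a uniformly convergent sum of functions in $C_0(\R)$, so it tends to $0$. Thus \eqref{pert} holds.

By \eqref{small} with $s=-t$, we have $p(u-t)-e^{\tau t}p(u)\to0$ for every $t$. Integrate against $\mu_\beta(\mathrm dt)$, using the dominating function $1+e^{\tau t}$. This gives $\mu_\beta*p-M(\alpha)p\to0$, and so $p\to0$. That contradicts $\|\varphi_n\|_\infty=1$, so ii) holds.\QED

\section{Appendix}
We use the following facts from de Haan and Ferreira (2006), Theorems 2.3.3, 2.3.6 and B.2.18. In both definitions at the start of Section 2 the convergence is locally uniform in $y$, and $|\tilde A|$ is regularly varying with index $\tau$. If $f\in 2RV_{-\alpha,\tau}$, then for some $t_0$ and all $t,ty\ge t_0$
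\begin{equation}\label{drees}
|y^\alpha f(ty)/f(t)-1|\le C|\tilde A(t)|(1+y^\tau)\max(y^{1/2},y^{-1/2}).
\end{equation}
In \eqref{erv} with $\tau=0$ we have $a(ty)/a(t)=1+\tilde A(t)(\log y+o(1))$ locally uniformly. With $\tau<0$ we have $a(t)=c(1+o(\tilde A(t)))$ for a constant $c>0$. Replacing $a$ by $c$ then affects neither \eqref{erv} nor Corollary \ref{c1}.

In the Fr\'echet and Weibull cases, \eqref{loc1} is a restatement of these facts. In the Gumbel case put $t=1/\bar F(x)$. Then $U(t)\le x\le U(t+)$, so local uniformity in \eqref{erv} gives $x=U(t)+o(a(t)\tilde A(t))$, whether or not $F$ is continuous. The same holds for $y=x+z/w(x)$ and $t'=1/\bar F(y)$. Also $t'/t\to e^z$ locally uniformly, because $F\in D(Q_0)$. Hence
$$z=\log(t'/t)+\tilde A(t)(\psi(e^z)+o(1)),$$
which is the first relation in \eqref{loc1}. The second relation and \eqref{loc2} follow from the properties of $\tilde A$ and $a$ stated above.

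\end{document}
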